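\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hs}[1]{\lVert#1\rVert_{\mathrm{HS}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{Tr}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title[A short proof of spectral-radius large deviations]
{Large deviations of the spectral radius of iid matrices:
a short proof by invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
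\begin{abstract}
Han recently proved a speed-$n$ large deviation principle for the spectral
radius of a class of iid subgaussian matrices. It rests on three estimates:
a universal lower bound for the upper tail, a matching upper bound, and a
bound $e^{-cn^2}$ for the lower tail when the entries have a bounded
density. We derive all three from one Gaussian integral over approximately
invariant $m$-frames, treating real and complex entries together. The upper
tail uses $m\le2$. The lower tail uses $m$ proportional to $n$ and a
Kac--Rice count of invariant subspaces. The argument also gives more. The
sharp Laplace bound suffices for the real upper tail, the lower tail needs
no condition on the pseudovariance, and under a bounded density every fixed
deviation from the circular law has probability at most $e^{-cn^2}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

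Consider the matrix $X_n=n^{-1/2}(\xi_{ij})_{i,j=1}^n$, whose entries are
independent copies of a real or complex variable of mean zero and variance
one. Its eigenvalues fill the unit disk uniformly \cite{Bai,TV}, and its
spectral radius $\rho(X_n)$ tends to one in probability \cite{BCG}.
Han \cite{Han} estimated the probability that $\rho(X_n)$ stays a fixed
distance from this limit when the entries are subgaussian. Exceeding $r>1$
is at least as likely, at speed $n$, as it is for Gaussian entries, and the
two rates agree under a Gaussian domination hypothesis. Falling below $r<1$
has probability at most $e^{-cn^2}$ if the entries have a bounded density.

This paper gives short proofs of these results. All five theorems in the
introduction of \cite{Han} are recovered, three of them under weaker
hypotheses. No statement of \cite{Han} is used as an input.

\subsection{Relation to earlier work}

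\head{The original proofs.}
The only earlier proofs known to us for general entries are those of
\cite{Han}. There the lower tail is proved through Arnoldi iteration, a
comparison theorem for adaptive observations, a coordinate deletion
algorithm, and a border calculation with Hessenberg cofactors. We use none
of these.

For the upper tail we keep Han's framework, which adapts the
spherical-integral method of Guionnet and Husson \cite{GH}; see also
\cite{BP}. The tilt by an approximate eigenvector, the restriction to flat
vectors, and the separation of large and small coordinates in
Lemma~\ref{lem:annealed} are taken from \cite{Han}. Lemma~\ref{lem:bulk} is
a variant of his Lemma~2.2, in the spirit of \cite{GZ}. The two longest
steps change. A second-moment estimate replaces the sequential coupling,
the matrix Freedman inequality and the resolvent analysis of the outlier.
Frames with two columns replace the separate treatment of real entries by
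matrix powers, the real Schur distribution and the Ginibre tail bound.

\head{Counting eigenvectors and invariant subspaces.}
The Jacobian in our lower-tail proof is that of the partial Schur
decomposition \cite{EKS,Ede}. Maltsev and Osman \cite{MO} apply that
decomposition, with a fixed number of eigenvalues, to a deterministic matrix
plus Gaussian noise. Fyodorov \cite{Fyo} develops a Kac--Rice formula for a
single eigenvector, with the Gaussian regularization that we also use. Here
the subspaces have dimension proportional to $n$. The idea that small
Gaussian noise ties the eigenvalues to regularized determinants is due to
\'Sniady \cite{Sni}.

\head{Characteristic polynomials and outliers.}
Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} control the spectral
radius through the second moment of the characteristic polynomial, and
\cite{Han24} extends this to finite-rank perturbations.
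Lemma~\ref{lem:outlier} follows their idea. It needs only the means and
covariances of independent rows, so it applies directly to the tilted law.

\head{Gaussian ensembles.}
Upper-tail rates for Ginibre matrices appear in \cite{XZ,BLO}. Their
empirical spectral measures satisfy large deviation principles at speed
$n^2$ \cite{BZ,PH}. As in those two papers, positivity of logarithmic energy
is what singles out the circular law in our argument.

\subsection{Common setting}
The field $\F$ is $\R$ or $\C$, with $\beta=1$ or $\beta=2$ respectively.
The law $\mu$ of an entry $\xi\in\F$ does not depend on $n$, and we always
assume
\begin{equation}\label{eq:basic}
 \E\xi=0,\qquad \E|\xi|^2=1,\qquad
 \E e^{c_0|\xi|^2}<\infty\ \text{ for some }c_0>0.
\end{equation}
The upper-tail results also use
\begin{equation}\label{eq:proper}
 \E\xi^2=0\quad\text{if }\F=\C.
\end{equation}
Put $I_\beta(r)=\frac\beta2(r^2-1-2\log r)$ for $r\ge1$.

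We write $|v|$ for the Euclidean norm, $\norm A$ and $\hs A$ for the
operator and Hilbert--Schmidt norms, $s_1(A)\ge s_2(A)\ge\cdots$ for the
singular values, and $\Lambda_A$ for the empirical measure of the complex
eigenvalues. The open disk of center $z$ and radius $\varepsilon$ is
$B(z,\varepsilon)$. The uniform law on the unit disk is $\sigma$, and
\[
 U(z)=\int\log|z-w|\dd\sigma(w)=
 \begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \log|z|,&|z|\ge1.\end{cases}
\]
A standard Gaussian $g\in\F$ has independent $N(0,1/\beta)$ real
coordinates, and $G_n$ is $X_n$ with standard Gaussian entries. A sequence
of events is \emph{negligible} if its probabilities are at most $e^{-cn^2}$
for some $c>0$ and all large $n$.

\subsection{Upper tails}

\begin{theorem}[Universal lower bound]\label{thm:lower}
Assume \eqref{eq:basic} and \eqref{eq:proper}. For every $r>1$,
\[
 \liminf_{n\to\infty}\frac1n\log\Prob\{\rho(X_n)>r\}\ge-I_\beta(r).
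\]
If $\F=\R$, this remains true for the event that $X_n$ has an eigenvalue in
the interval $(r,\infty)$.
\end{theorem}

\begin{theorem}[Matching rates]\label{thm:matching}
Assume \eqref{eq:basic}, \eqref{eq:proper} and the sharp Laplace bound
\begin{equation}\label{eq:sharp}
 \E e^{\beta\operatorname{Re}(\bar u\xi)}\le e^{\beta|u|^2/2},
 \qquad u\in\F.
\end{equation}
For every $r>1$, both $n^{-1}\log\Prob\{\rho(X_n)>r\}$ and
$n^{-1}\log\Prob\{\rho(X_n)\ge r\}$ tend to $-I_\beta(r)$.
\end{theorem}

These contain Theorems~1.1 and~1.2 of \cite{Han}. For complex entries the
hypotheses are the same. For real entries, the matching bound of \cite{Han}
assumes symmetry and $\E\xi^{2k}\le(2k-1)!!$ for all $k$, which imply
\eqref{eq:sharp} on expanding the exponential.

\subsection{Lower tails}

\begin{theorem}[Quadratic-speed bound]\label{thm:main}
Assume \eqref{eq:basic}, and let $\mu$ have a bounded density on $\F$. If
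$\mathcal C$ is a weakly closed set of probability measures on $\C$ and
$\sigma\notin\mathcal C$, then $\{\Lambda_{X_n}\in\mathcal C\}$ is
negligible. In particular, for every $0\le r<1$ there is $c_{\mu,r}>0$ such
that
\[
 \Prob\{\rho(X_n)\le r\}\le e^{-c_{\mu,r}n^2}\qquad\text{for all large }n.
\]
\end{theorem}

The last assertion is the case
$\mathcal C=\{\nu:\nu\{|z|\le r\}=1\}$. It is Theorem~1.3 of \cite{Han}
without hypothesis \eqref{eq:proper}, an extension anticipated in
Remark~1.4 there. We do not identify a rate function at speed $n^2$.

\subsection{A full large deviation principle}
Together the two tails give Theorem~1.6 of \cite{Han}.

\begin{theorem}[Large deviation principle]\label{thm:ldp}
Assume \eqref{eq:basic}--\eqref{eq:sharp}, and let $\mu$ have a bounded
density on $\F$. Then $\rho(X_n)$ satisfies a large deviation principle on
$[0,\infty)$ at speed $n$. The good rate function equals $I_\beta$ on
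$[1,\infty)$ and $+\infty$ on $[0,1)$.
\end{theorem}

\begin{proof}
The function $I_\beta$ increases strictly and continuously from $0$ to
$\infty$, so the rate function is good. A closed set $F$ that misses $1$ is
contained in $[0,a]\cup[b,\infty)$, where $a<1$ and
$b=\inf(F\cap[1,\infty))\in(1,\infty]$. Theorems~\ref{thm:matching}
and~\ref{thm:main} give the upper bound for $F$, and for other closed sets
it is trivial. They also show that an open set containing $1$ has
probability tending to one. An open set containing $r>1$ contains some
interval $(r,b)$, whose probability is
$\Prob\{\rho(X_n)>r\}-\Prob\{\rho(X_n)\ge b\}=e^{-nI_\beta(r)+o(n)}$.
\end{proof}

\subsection{Local complex eigenvalue deviations}
The last statement is Theorem~1.7 of \cite{Han}.

\begin{theorem}[An eigenvalue in an exterior disk]\label{thm:local}
Let $\F=\C$, assume \eqref{eq:basic} and \eqref{eq:proper}, and let
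$0<\varepsilon<|z|-1$. Then
\[
 \liminf_{n\to\infty}\frac1n\log
 \Prob\{X_n\text{ has an eigenvalue in }B(z,\varepsilon)\}
 \ge-I_2(|z|-\varepsilon).
\]
Under \eqref{eq:sharp} the limit exists and equals the right side.
\end{theorem}

\subsection{The proof mechanism}
For $1\le m\le n$ and $\eta>0$, consider the Gaussian density
\[
 \varphi_\eta(\Xi)=\Bigl(\frac{\beta n}{2\pi\eta^2}\Bigr)^{\beta nm/2}
 \exp\Bigl(-\frac{\beta n}{2\eta^2}\hs\Xi^2\Bigr),
 \qquad \Xi\in\F^{n\times m}.
\]
For $0<\theta\le1/4$, let $\Omega$ be the set of $V\in\F^{n\times m}$ with
all singular values in $(e^{-\theta},e^\theta)$. Thus $\norm V^2\le2$ on
$\Omega$. Every proof below uses the integral
\begin{equation}\label{eq:Z}
 Z_\eta(A,W)=\int_\Omega\varphi_\eta(AV-VW)\dd V,
 \qquad A\in\F^{n\times n},\quad W\in\F^{m\times m}.
\end{equation}
It measures the frames on which $A$ acts approximately as $W$. Integration
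in $V$ bounds it by regularized determinants, which concentrate at speed
$n^2$.

\head{Upper tails.}
We take $m\le2$, keep $\eta$ fixed, and place the spectrum of $W$ outside
the unit disk. The rate $I_\beta$ is the gap between $\E Z_\eta(X_n,W)$ and
the determinant bound.

\head{Lower tails.}
We take $m\approx\alpha n$, integrate over $W$, and let $\eta\to0$. Each
invariant subspace then contributes $\prod|\lambda_i-\lambda_j|^{-\beta}$,
where $\lambda_j$ runs over its eigenvalues and $\lambda_i$ over the others.
If the spectrum is far from circular, some subspace contributes $e^{cnm}$
times more than the determinants allow on average. Integrating over $W$
costs only $(Cn/m)^{m^2}$, so Markov's inequality succeeds for small
$\alpha$. The average is explicit for a fixed matrix plus Gaussian noise,
and the resulting bound does not depend on the size of the noise. Very small
noise can be inserted at a very small cost, because the entries have a
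density.

\subsection{Organization}
Subsection~\ref{sec:common} contains the estimates shared by both tails.
The rest of Part~\ref{part:upper} proves Theorems~\ref{thm:lower},
\ref{thm:matching} and~\ref{thm:local}. Part~\ref{part:lower} proves
Theorem~\ref{thm:main} and can be read directly after
Subsection~\ref{sec:common}.

\part{Upper tails}\label{part:upper}

\section{Outliers and the universal lower bound}

\subsection{External inputs and common estimates}\label{sec:common}
Besides textbook linear algebra, analysis and probability, we use four
classical facts.
\begin{enumerate}
\item[(E1)] Under \eqref{eq:basic}, for each $z\in\C$, the empirical
measure of the singular values of $X_n-z$ converges weakly in probability to
a deterministic law $\nu_z$, and $\int\log s\dd\nu_z(s)=U(z)$. See
\cite{Bai} and \cite[Section~4]{BC}. Here $\nu_z$ is the law of $|c-z|$ for
a circular element $c$, whose Brown measure is $\sigma$ \cite{HL}.
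\item[(E2)] If $F$ is a convex $1$-Lipschitz function of independent
$\F$-valued variables bounded in modulus by $K$, then $F$ differs from its
median by more than $t$ with probability at most $4e^{-t^2/(16K^2)}$
\cite{Tal}.
\item[(E3)] Under \eqref{eq:basic}, there are $c,C>0$ with
$\Prob\{\norm{X_n}>R\}\le e^{-cnR^2}$ for all $R\ge C$
\cite[Theorem~4.4.5]{Ver}.
\item[(E4)] Write $\mathcal E(\nu)=\iint\log|z-w|\dd\nu(z)\dd\nu(w)$. If
$\nu\ne\nu'$ are compactly supported probability measures on $\C$ with
$\mathcal E(\nu)$ and $\mathcal E(\nu')$ finite, then
$\mathcal E(\nu-\nu')<0$ \cite[Lemma~I.1.8]{ST}.
\end{enumerate}

For an operator $S$ on an $N$-dimensional Euclidean space and $\tau>0$,
define the regularized determinant
\begin{equation}\label{eq:D}
 D_\tau(S)=\prod_{i=1}^N\max\{s_i(S),\tau\}
 =\max_{0\le k\le N}\tau^{N-k}\norm{\wedge^kS}.
\end{equation}
It is nondecreasing in $\tau$ and at least $|\det S|$.

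\begin{lemma}[Bulk concentration]\label{lem:bulk}
Assume \eqref{eq:basic} and let $R,\theta>0$. For every sufficiently small
fixed $\tau>0$, outside a negligible event,
\[
 \sup_{|z|\le R}\Bigl|\frac1n\log D_\tau(X_n-z)-U(z)\Bigr|\le\theta.
\]
\end{lemma}

\begin{proof}
Fix $z$ and $\tau$, and let $F(z)=n^{-1}\log D_\tau(X_n-z)$. Since
$n^{-1}\hs{X_n}^2$ is bounded in probability, (E1) shows that $F(z)$ tends
in probability to $U_\tau(z)=\int\log\max\{s,\tau\}\dd\nu_z(s)$.

Write $\log\max\{s,\tau\}=h_1(s)-h_2(s)$ with $h_1(s)=\max\{s,\tau\}/\tau$.
Both $h_k$ are convex, nondecreasing and $\tau^{-1}$-Lipschitz. By Klein's
lemma and the Hoffman--Wielandt inequality, applied to the Hermitian
dilation of $X_n-z$, the sums $n^{-1}\sum_ih_k(s_i(X_n-z))$ are convex
$(\tau n)^{-1}$-Lipschitz functions of $(\xi_{ij})$. Setting the entries of
modulus above $K$ to zero changes each sum by at most
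\[
 \tau^{-1}\Bigl(n^{-2}\sum_{i,j}|\xi_{ij}|^2
 \mathbf 1_{|\xi_{ij}|>K}\Bigr)^{1/2}.
\]
For any $\varepsilon>0$ and large fixed $K$, Chernoff's bound makes this at
most $\varepsilon$ outside a negligible event. Applying (E2) to the
truncated entries, we see that $F(z)$ is within $4\varepsilon$ of a
deterministic sequence outside a negligible event. Hence
$\{|F(z)-U_\tau(z)|>9\varepsilon\}$ is negligible.

The functions $F$ and $U_\tau$ are $\tau^{-1}$-Lipschitz in $z$, so a finite
net makes this estimate uniform on $|z|\le R$. Finally $U_\tau\downarrow U$
as $\tau\downarrow0$, uniformly on that disk by Dini's theorem.
\end{proof}

\begin{lemma}[Determinant bounds]\label{lem:Z}
Let $w_1,\dots,w_m\in\C$ be the eigenvalues of $W$, and let $\tau>0$.
\begin{enumerate}
\item[(i)] One always has
$Z_\eta(A,W)\le e^{\beta nm\tau^2/\eta^2}\prod_jD_\tau(A-w_j)^{-\beta}$.
\item[(ii)] Let $m\le2$, $\tau\le(1+\norm W)^{-1}$ and
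$\eta\le\theta^2\tau^3/4$. For every $Q\in\F^{n\times m}$ with $Q^*Q=I$,
\[
 Z_\eta(A,W)\ge\frac12\exp\Bigl(-\beta n\theta^2
 -\frac{\beta n}{2\eta^2}\hs{AQ-QW}^2\Bigr)\prod_jD_\tau(A-w_j)^{-\beta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the operator $V\mapsto AV-VW$. For $\kappa>0$,
\begin{equation}\label{eq:gauss}
 \int_{\F^{n\times m}}\varphi_\eta(SV)\,
 e^{-\beta n\kappa^2\hs V^2/(2\eta^2)}\dd V=\det(S^*S+\kappa^2)^{-\beta/2}.
\end{equation}
Complexification preserves singular values. Putting $W$ in Schur form then
makes $S$ block triangular, with diagonal blocks $S_j=A-w_j$.

(i) Diagonalize each $S_j$ by its singular value decomposition, and keep the
$k$ indices whose singular values exceed $\tau$. The corresponding principal
submatrix of $S$ is block triangular, and its determinant is at most
$\norm{\wedge^kS}$. Therefore $D_\tau(S)\ge\prod_jD_\tau(S_j)$. Now use
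\eqref{eq:gauss} with $\kappa=\tau$, the inequality
$\det(S^*S+\tau^2)\ge D_\tau(S)^2$, and $\hs V^2\le2m$ on $\Omega$.

(ii) We first check that $D_{\tau^3}(S)\le\prod_jD_\tau(S_j)$. This is clear
for $m=1$. For $m=2$, after reordering the blocks if necessary,
\[
 S=\begin{pmatrix}I&0\\0&S_2\end{pmatrix}
 \begin{pmatrix}I&cI\\0&I\end{pmatrix}
 \begin{pmatrix}S_1&0\\0&I\end{pmatrix},\qquad |c|\le\norm W.
\]
By \eqref{eq:D}, $D_{\tau^3}(S)$ is at most the product of the values of
$D_\tau$ on the three factors. The middle factor has determinant one and
singular values at least $\tau$, so it contributes one.

Take $\kappa=\theta\tau^3$. Then
$\det(S^*S+\kappa^2)\le(1+\theta^2)^{2n}D_{\tau^3}(S)^2$. We have
$Q+H\in\Omega$ whenever $\hs H<\theta/2$, and averaging over $\pm H$ gives
\[
 Z_\eta(A,W)\ge e^{-\beta n\hs{SQ}^2/(2\eta^2)}
 \int_{\hs H<\theta/2}\varphi_\eta(SH)\dd H.
\]
Once normalized, the integrand of \eqref{eq:gauss} is a Gaussian law with
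$\E\hs V^2\le m\eta^2/\kappa^2\le\theta^2/8$. By Markov's inequality, the
last integral is at least half of \eqref{eq:gauss}.
\end{proof}

\subsection{An outlier from row means and covariances}

\begin{lemma}[Outlier criterion]\label{lem:outlier}
Let $w\in\F$ with $|w|>1$. Let $Y=Y_n\in\F^{n\times n}$ have independent
rows and mean $M$. Suppose that, for deterministic unit vectors $v=v_n$,
\[
 \hs{M-wvv^*}\to0,\qquad \tr M=O(1),\qquad
 \max_i\sup_{|u|=1}\E|((Y-M)u)_i|^2\le\frac{1+o(1)}n.
\]
Then, for every $\varepsilon>0$,
$\liminf_n\Prob\{Y\text{ has an eigenvalue in }\F\cap B(w,\varepsilon)\}>0$.
\end{lemma}

\begin{proof}
Let $K$ be a closed disk centered at $w$ and contained in $\{|z|>1\}$. For
$z\in K$, put $\chi(z)=\det(I-Y/z)$ and $B=I-M/z$. In the real case the
variance hypothesis extends to complex $u$, by separating real and imaginary
parts. The determinant is affine in each row. So $\E|\chi(z)|^2$ can only
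increase when we replace the rows of $(Y-M)/z$, one at a time, by rows of
iid centered Gaussians of variance $s=(1+o(1))/(n|z|^2)$.

Distinct minors of this Gaussian matrix are orthogonal in $L^2$, and those
of size $k$ have second moment $k!s^k$. Expanding in minors and using the
Cauchy--Binet formula, we get
\[
 \E|\chi(z)|^2\le\sum_{k=0}^nk!s^k\hs{\wedge^{n-k}B}^2
 =\int_0^\infty e^{-t}\det(B^*B+ts)\dd t.
\]
Apply Hadamard's inequality in an orthonormal basis that starts with $v$,
and use $x\le e^{x-1}$ on all factors but the first. This gives
\[
 \det(B^*B+ts)\le(|Bv|^2+ts)\exp\bigl(\hs B^2-n+1+nts\bigr).
\]
Here $\hs B^2=n-2\operatorname{Re}(\tr M/z)+\hs M^2/|z|^2=n+O(1)$, and $ns$
stays below a constant less than one. Hence, uniformly on $K$,
\begin{equation}\label{eq:second}
 \E|\chi(z)|^2\le C(|Bv|^2+n^{-1})\le C|z-w|^2+o(1).
\end{equation}

Since $M$ is a vanishing perturbation of the normal matrix $wvv^*$, it has
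an eigenvalue $\lambda_1\to w$. Its other eigenvalues satisfy
$\sum_{j\ge2}|\lambda_j|^2\le\hs M^2-|\lambda_1|^2\to0$. By independence of
the rows, uniformly on $K$,
\[
 \E\chi(z)=\det B=(1-w/z)\,e^{-(\tr M-w)/z}+o(1).
\]
Thus $|\E\chi'(w)|\ge2a$ for some $a>0$ and all large $n$.

By \eqref{eq:second} and Cauchy's formula, $\chi'(w)$ and the supremum of
$|\chi''|$ on a smaller disk about $w$ are bounded in $L^2$. The
Paley--Zygmund and Markov inequalities now provide $p>0$ and $C'<\infty$
such that, with probability at least $p$, we have $|\chi'(w)|\ge a$ and
$|\chi''|\le C'$ on that disk. Also $\chi(w)\to0$ in probability by
\eqref{eq:second}. For small $\varepsilon$, Rouch\'e's theorem compares
$\chi$ with $\chi'(w)(z-w)$. It shows that, with probability at least
$p-o(1)$, $\chi$ has exactly one zero in $B(w,\varepsilon)$. If $\F=\R$,
this zero equals its conjugate.
\end{proof}

\subsection{The tilt and its cost}
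In this subsection we assume \eqref{eq:basic} and \eqref{eq:proper}. Fix
$\theta\in(0,1/4]$, and consider the flat vectors
\[
 \mathcal F=\bigl\{v\in\F^n:\ \max\nolimits_j|v_j|\le L/\sqrt n,\quad
 \bigl||v|^2-1\bigr|\le n^{-1/4}\bigr\}.
\]
We fix $L$ so large that, for all large $n$,
\begin{equation}\label{eq:flat}
 \vol(\mathcal F)\ge(2\pi e/\beta n)^{\beta n/2}e^{-\theta n}.
\end{equation}
To see that this is possible, let the $\sqrt n\,v_j$ be independent standard
Gaussians, conditioned to have modulus at most $L/2$ and rescaled to
variance one. For large $L$, the vector $v$ lies in $\mathcal F$ with
probability tending to one, and its density on $\mathcal F$ is at most
$(\beta n/2\pi e)^{\beta n/2}e^{\theta n/2}$.

Let $x$ be a row of $n$ independent copies of $\xi$. For $v\in\mathcal F$
and $t\in\F$, put
\[
 \omega=e^{-\beta|xv-t|^2/(2\theta^2)},\qquad
 \E_{v,t}[\,\cdot\,]=\E[\,\cdot\,\omega]/\E\omega.
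\]

\begin{lemma}[One tilted row]\label{lem:row}
Uniformly over $v\in\mathcal F$, bounded $t$, unit vectors $u\in\F^n$ and
indices $j$,
\begin{gather*}
 \E\omega=\Bigl(\frac{\theta^2}{1+\theta^2}\Bigr)^{\beta/2}
 e^{-\beta|t|^2/(2+2\theta^2)}+o(1),\qquad
 \E_{v,t}(xu)=\frac{t\,v^*u}{1+\theta^2}+o(1),\\
 \E_{v,t}|xu-\E_{v,t}(xu)|^2\le1+o(1),\qquad \E_{v,t}\,x_j=O(n^{-1/2}).
\end{gather*}
\end{lemma}

\begin{proof}
Write $u=\alpha v+u'$ with $u'\perp v$. It suffices to prove the first three
claims along sequences for which $t$, $\alpha$ and the law of $xu'$
converge. The set $J=\{j:|u'_j|>n^{-1/4}\}$ has at most $\sqrt n$ elements.
Hence $\sum_{j\in J}|v_j|^2\to0$ and
$\sum_{j\notin J}v_j\overline{u'_j}\to0$. By the central limit theorem and
\eqref{eq:proper}, the sums $\sum_{j\notin J}x_jv_j$ and
$\sum_{j\notin J}x_ju'_j$ are asymptotically independent Gaussians. They are
also independent of $(x_j)_{j\in J}$. So $(xv,xu')$ converges in law to an
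independent pair $(g,\zeta)$, with $g$ standard Gaussian.

Fourth moments are bounded, so first and second moments converge, with or
without the weight $\omega$. In particular $\E\zeta=0$ and
$\E|\zeta|^2=1-|\alpha|^2$. In the limit the weight has the stated mean and
does not affect $\zeta$. It gives $g$ mean $t/(1+\theta^2)$ and variance
$\theta^2/(1+\theta^2)\le1$. This proves the first three claims.

For the last claim, deleting $x_jv_j$ from $xv$ changes $\omega$ by at most
$C_\theta|x_jv_j|$ and makes it independent of $x_j$. Therefore
$|\E(x_j\omega)|\le C_\theta|v_j|$.
\end{proof}

\begin{proposition}[An eigenvalue near a prescribed point]\label{prop:point}
Let $w\in\F$ with $|w|>1$, and let $E$ be the event that $X_n$ has an
eigenvalue in $\F\cap B(w,\varepsilon)$, where $\varepsilon>0$. Then
$\liminf_nn^{-1}\log\Prob(E)\ge-I_\beta(|w|)$.
\end{proposition}

\begin{proof}
Take $m=1$, $\eta=\theta$ and $b=(1+\theta^2)w$. For $v\in\mathcal F$, let
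$\mathbb Q_v$ be the probability whose density with respect to $\Prob$ is
proportional to $\varphi_\theta(X_nv-bv)$. Under $\mathbb Q_v$ the rows of
$\sqrt nX_n$ are independent. Row $i$ is tilted as in Lemma~\ref{lem:row},
with the bounded target $t_i=\sqrt n\,bv_i$.

That lemma verifies the hypotheses of Lemma~\ref{lem:outlier} along any
sequence $v\in\mathcal F$, with unit vector $v/|v|$. Indeed, each row of
$M-wvv^*$ has norm $o(n^{-1/2})$, and each $M_{ii}$ is $O(1/n)$. Hence
$\liminf_n\inf_{v\in\mathcal F}\mathbb Q_v(E)>0$. Multiplying the row
normalizers, we find, uniformly on $\mathcal F$,
\[
 \E[\mathbf 1_E\,\varphi_\theta(X_nv-bv)]
 =\Bigl(\frac{\beta n}{2\pi(1+\theta^2)}\Bigr)^{\beta n/2}
 e^{-\beta n(1+\theta^2)|w|^2/2+o(n)}.
\]
For large $n$ we have $\mathcal F\subset\Omega$, and \eqref{eq:flat} gives
\[
 \E[\mathbf 1_EZ_\theta(X_n,b)]
 \ge\exp\bigl(\tfrac12\beta n(1-|w|^2)-C_w\theta n\bigr),
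\]
where $C_w$ depends only on $w$.

Now apply Lemmas~\ref{lem:bulk} and~\ref{lem:Z}(i) with a small
$\tau\le\theta^2$. Outside a negligible event,
$Z_\theta(X_n,b)\le|w|^{-\beta n}e^{4\theta n}$. On that event we still have
$Z_\theta(X_n,b)\le e^{O(n)}$, because $D_\tau\ge\tau^n$. Thus
$\liminf_nn^{-1}\log\Prob(E)\ge-I_\beta(|w|)-(C_w+4)\theta$. Let
$\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:point} with real $w>r$ and $\varepsilon=w-r$,
and let $w\downarrow r$.
\end{proof}

\section{Matching upper bounds and local deviations}

An eigenvalue of a complex matrix has an eigenvector, and an eigenvalue of a
real matrix belongs to a real invariant line or plane. It is therefore
enough to bound $\E Z_\eta(X_n,W)$ for $m\le2$.

\begin{lemma}[Annealed bound]\label{lem:annealed}
Assume \eqref{eq:basic}--\eqref{eq:sharp}. Fix $m\in\{1,2\}$, $R>0$ and
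$0<\eta\le\theta\le1/4$. Uniformly over $\hs W\le R$,
\[
 \frac1n\log\E Z_\eta(X_n,W)
 \le\frac\beta2\bigl(m-e^{-5\theta}\hs W^2\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Fix $V\in\Omega$ with rows $V_j$, and let $t_i$ be the rows of $\sqrt n\,VW$.
Then $ne^{-2\theta}\hs W^2\le\sum_i|t_i|^2\le2nR^2$. With $x$ a row of
independent copies of $\xi$,
\[
 \E\varphi_\eta(X_nV-VW)
 =\Bigl(\frac{\beta n}{2\pi\eta^2}\Bigr)^{\beta nm/2}\prod_{i=1}^n\psi(t_i),
 \qquad \psi(t)=\E e^{-\beta|xV-t|^2/(2\eta^2)}.
\]

\emph{One row.}
For a set $J$ of indices, let $\psi_J$ be defined like $\psi$, with the
$x_j$, $j\notin J$, replaced by standard Gaussians. Put
$\Gamma=\sum_{j\notin J}V_j^*V_j$, $y=\sum_{j\in J}x_jV_j$ and
$d_J=\det(I+\Gamma/\eta^2)^{-\beta/2}$. Integrate out the Gaussians,
complete the square, and apply \eqref{eq:sharp}. For every row $u\in\F^m$
this gives
\begin{align*}
 \psi_J(t)&=d_J\,\E e^{-\frac\beta2(t-y)(\eta^2+\Gamma)^{-1}(t-y)^*}\\
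 &\le d_J\,\E e^{-\beta\operatorname{Re}((t-y)u^*)
 +\frac\beta2u(\eta^2+\Gamma)u^*}
 \le d_J\,e^{-\beta\operatorname{Re}(tu^*)+\frac\beta2u(\eta^2+V^*V)u^*}.
\end{align*}
Since $\eta^2+\norm V^2\le e^{3\theta}$, the choice $u=e^{-3\theta}t$ yields
\begin{equation}\label{eq:psi}
 \psi_J(t)\le d_J\exp\bigl(-\tfrac\beta2e^{-3\theta}|t|^2\bigr).
\end{equation}
Taking all indices in $J$ shows that $\psi$ itself obeys this bound with
$d_J$ replaced by $1$.

\emph{All rows.}
From now on $J=\{j:|V_j|>n^{-1/4}\}$, so that $|J|\le4\sqrt n$. By
\eqref{eq:basic} and \eqref{eq:proper}, $\xi$ and $g$ have the same mean and
real covariance. Lindeberg's replacement argument therefore gives
$|\psi-\psi_J|\le C_\eta\sum_{j\notin J}|V_j|^3\le4C_\eta n^{-1/4}$. Note
that $d_J\ge c_\eta>0$. If $|t_i|^2\le\sqrt{\log n}$, the replacement error
is $o(1)$ times the right side of \eqref{eq:psi}. For the other $o(n)$ rows
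we use the bound without $d_J$. Consequently
\[
 \E\varphi_\eta(X_nV-VW)\le
 \Bigl(\frac{\beta n}{2\pi}\Bigr)^{\beta nm/2}
 \det(\eta^2+\Gamma)^{-\beta n/2}
 \exp\Bigl(-\frac{\beta n}2e^{-5\theta}\hs W^2+o(n)\Bigr).
\]

\emph{Integration over $V$.}
By compactness there is a finite family of positive definite matrices,
independent of $n$, with the following property: each $0\preceq\Gamma\preceq2I$
satisfies $\Gamma\preceq\Sigma\preceq\Gamma+\eta^2$ for some member $\Sigma$.
Then $\tr(\Sigma^{-1}\Gamma)\le m$, and so
\[
 \det(\eta^2+\Gamma)^{-\beta n/2}\le e^{\beta nm/2}(\det\Sigma)^{-\beta n/2}
 \prod_{j\notin J}e^{-\frac{\beta n}2V_j\Sigma^{-1}V_j^*}.
\]
Fix $(J,\Sigma)$, and assign to each row one factor
$(\beta n/2\pi)^{\beta m/2}(\det\Sigma)^{-\beta/2}$. Each row outside $J$
then carries a Gaussian probability density. Each row in $J$ ranges over a
bounded set and contributes at most $Cn^2$. There are
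$e^{O(\sqrt n\log n)}$ pairs $(J,\Sigma)$, and summing over them proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
In view of Theorem~\ref{thm:lower}, only an upper bound on
$\Prob\{\rho(X_n)\ge r\}$ is needed. By (E3), choose $R$ with
$\Prob\{\norm{X_n}>R/2\}\le e^{-nI_\beta(r)}$. For $m=1,2$, take a $1/n$-net
of polynomial size, in Hilbert--Schmidt norm, inside the compact set
\[
 \{W\in\F^{m\times m}:\hs W\le R,\ \text{all eigenvalues of $W$ have
 modulus at least }r\}.
\]
Suppose that $\rho(X_n)\ge r$ and $\norm{X_n}\le R/2$. Then $X_nQ=QW_0$ for
some $Q$ with $Q^*Q=I$ and some $W_0$ in one of these two sets. Hence
$\hs{X_nQ-QW}\le1/n$ for a net point $W$.

Given $\theta$, take $\tau\le(1+R)^{-1}$ small enough for
Lemma~\ref{lem:bulk}, and put $\eta=\theta^2\tau^3/4$. Outside the negligible
event of that lemma, Lemma~\ref{lem:Z}(ii) gives, for large $n$,
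\[
 Z_\eta(X_n,W)\ge\tfrac14e^{-3\beta\theta n}\prod_j|w_j|^{-\beta n}.
\]
Use Markov's inequality, Lemma~\ref{lem:annealed} and
$\hs W^2\ge\sum_j|w_j|^2$. For each fixed net point, the last display has
probability at most
\[
 \exp\Bigl(-n\sum_jI_\beta(|w_j|)+C_R\theta n\Bigr)
 \le e^{-nI_\beta(r)+C_R\theta n}.
\]
Sum over the nets, and let first $n\to\infty$ and then $\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Proposition~\ref{prop:point} gives the lower bound $-I_2(|w|)$ for every
$w\in B(z,\varepsilon)$. Let $|w|\downarrow|z|-\varepsilon$. For the upper
bound, the event forces $\rho(X_n)>|z|-\varepsilon$, and
Theorem~\ref{thm:matching} applies.
\end{proof}

\part{Lower tails}\label{part:lower}

\section{Lower-tail reduction}

This part uses (E3), (E4), Lemma~\ref{lem:bulk} and Lemma~\ref{lem:Z}(i).
We state two estimates, deduce Theorem~\ref{thm:main} from them, and prove
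them in Section~\ref{sec:two}.

\subsection{The two estimates}
Let $0<\gamma<1$. For a probability measure $\nu$ on $\C$ with
$\int\log^+|w|\dd\nu<\infty$, define its truncated potential and its deficit
set by
\[
 p_{\nu,\gamma}(z)=\int\log\max\{|z-w|,\gamma\}\dd\nu(w),\qquad
 \mathcal D_\gamma(\nu)=\{z:|z|<2,\ p_{\nu,\gamma}(z)<U(z)-\gamma\}.
\]
Let $\mathcal Y_\gamma$ be the set of $Y\in\F^{n\times n}$ that have simple
spectrum, satisfy $\hs Y\le2\sqrt n$, and have more than $\gamma n$
eigenvalues in $\mathcal D_\gamma(\Lambda_Y)$.

\begin{proposition}[A deviation forces a deficit]\label{prop:deficit}
In the setting of Theorem~\ref{thm:main}, there is $\gamma\in(0,1)$ for
which $\{\Lambda_{X_n}\in\mathcal C,\ X_n\notin\mathcal Y_\gamma\}$ is
negligible.
\end{proposition}

\begin{proposition}[Gaussian noise excludes a deficit]\label{prop:count}
Let $\gamma\in(0,1)$ and $\theta=\gamma/20$. There are $a>0$ and $n_0$,
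depending only on $\gamma$, with the following property. If $n\ge n_0$,
$\delta>0$, and a deterministic $A\in\F^{n\times n}$ satisfies
\begin{equation}\label{eq:good}
 \log D_{\delta\sqrt\theta}(A-z)\ge n(U(z)-\theta)
 \qquad\text{for all }|z|\le2,
\end{equation}
then $\Prob\{A+\delta G_n\in\mathcal Y_\gamma\}\le e^{-3an^2}$.
\end{proposition}

\subsection{Proof of the lower-tail theorem}
Since $a$ does not depend on $\delta$, we may choose $\delta$ last.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma,\theta,a$ from the two propositions. It suffices to show that
$\{X_n\in\mathcal Y_\gamma\}$ is negligible.

\emph{Choice of the noise.}
Let $f$ be the density of $\xi$, and let $f_0$ be the probability density on
$\F$ proportional to $e^{-|x|}$. Put $q=(1-s)f+sf_0$, where $s\in(0,1)$ is
so small that $(1-s)^{-1}<e^a$. Let $g$ be a standard Gaussian independent
of $\xi$. Since $f$ is bounded and translation is continuous in $L^1$, we
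have $q(\xi+\delta g)\to q(\xi)$ in probability as $\delta\to0$. For
$\delta\le1$, the ratio $f(\xi)/q(\xi+\delta g)$ is at most
$Ce^{|\xi|+|g|}$, which is integrable. Its mean therefore tends to
$\E[f(\xi)/q(\xi)]\le(1-s)^{-1}$. Fix $\delta>0$ for which this mean is at
most $e^a$.

Let $\zeta_{ij}=\xi_{ij}+\delta g_{ij}$, with independent standard Gaussians
$g_{ij}$, and put $A=n^{-1/2}(\zeta_{ij})$. By Markov's inequality,
\begin{equation}\label{eq:ratio}
 \prod_{i,j}f(\xi_{ij})\le e^{2an^2}\prod_{i,j}q(\zeta_{ij})
\end{equation}
except on an event of probability at most $e^{-an^2}$.

The variables $\zeta_{ij}/\ell$, where $\ell=\sqrt{1+\delta^2}$, satisfy
\eqref{eq:basic}. Moreover $D_\tau(A-z)=\ell^nD_{\tau/\ell}(A/\ell-z/\ell)$.
The radial derivative of $U$ is at most $1/|z|$, so
$\log\ell+U(z/\ell)\ge U(z)$. By Lemma~\ref{lem:bulk} and monotonicity in
$\tau$, the matrix $A$ satisfies \eqref{eq:good} outside a negligible event.

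\emph{Reversing the noise.}
Let $\phi$ be the density of $\delta g$. The two arrays have joint density
$\prod f(\xi_{ij})\phi(\zeta_{ij}-\xi_{ij})$. Where \eqref{eq:ratio} holds,
this is at most $e^{2an^2}$ times
$\prod q(\zeta_{ij})\phi(\xi_{ij}-\zeta_{ij})$. The latter is a probability
density under which $X_n$, given $A$, has the law of $A+\delta G_n$. By
Proposition~\ref{prop:count},
\[
 \Prob\{X_n\in\mathcal Y_\gamma,\ \text{\eqref{eq:good} and
 \eqref{eq:ratio} hold}\}\le e^{2an^2}e^{-3an^2}=e^{-an^2}.\qedhere
\]
\end{proof}

\section{The potential deficit and the subspace count}\label{sec:two}

\subsection{The potential deficit}

\begin{proof}[Proof of Proposition~\ref{prop:deficit}]
Fix any $\gamma\in(0,1)$. The spectrum of $X_n$ is almost surely simple,
because the entries have a density. The event $\hs{X_n}>2\sqrt n$ is
negligible by Chernoff's bound. By Lemma~\ref{lem:bulk}, outside a
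negligible event, $n^{-1}\log|\det(X_n-z)|\le U(z)+\gamma$ for all
$|z|\le1$. Average this inequality over the unit circle, and separately
against $\sigma$. We find that $\nu=\Lambda_{X_n}$ satisfies
\begin{equation}\label{eq:constraints}
 \int\log^+|w|\dd\nu(w)\le\gamma,\qquad
 \int U\dd\nu\le\mathcal E(\sigma)+\gamma.
\end{equation}
It remains to find $\gamma$ such that every $\nu\in\mathcal C$ obeying
\eqref{eq:constraints} has $\nu(\mathcal D_\gamma(\nu))>\gamma$.

Suppose there is none, and let $\nu_j$ be a counterexample for $\gamma=1/j$.
By the first constraint, a subsequence converges weakly to some
$\nu\in\mathcal C$ supported in the closed unit disk. The same constraint
shows that integrals of continuous functions of logarithmic growth converge
as well. Thus $\int U\dd\nu\le\mathcal E(\sigma)$. Also, for each fixed
$\kappa\in(0,1)$, the equicontinuous functions $p_{\nu_j,\kappa}$ tend to
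$p_{\nu,\kappa}$ uniformly on $|z|\le2$.

For large $j$ we have $p_{\nu_j,1/j}\le p_{\nu_j,\kappa}$, so the open set
$\mathcal D_\kappa(\nu)$ lies in $\mathcal D_{1/j}(\nu_j)$. Its $\nu_j$-mass
is then at most $1/j$, and hence its $\nu$-mass is zero. Therefore
$\int p_{\nu,\kappa}\dd\nu\ge\int U\dd\nu-\kappa$. Letting
$\kappa\downarrow0$ gives $\mathcal E(\nu)\ge\int U\dd\nu>-\infty$. It
follows that
\[
 \mathcal E(\nu-\sigma)
 =\mathcal E(\nu)+\mathcal E(\sigma)-2\int U\dd\nu\ge0.
\]
By (E4), $\nu=\sigma$, which contradicts $\nu\in\mathcal C$.
\end{proof}

\subsection{Counting invariant subspaces}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $m=2\lfloor\alpha n/2\rfloor$. The constant $\alpha\in(0,\gamma)$ is
chosen at the end, and satisfies $\alpha\log(1/\gamma)\le\gamma/2$. For
$W\in\F^{m\times m}$ with eigenvalues $w_j$, put
$\Phi(W)=\exp(n\sum_jU(w_j))$. This function is continuous and invariant
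under similarity. Define
\[
 N_\eta(Y)=\int_{\mathcal W}\Phi(W)^\beta Z_\eta(Y,W)\dd W,\qquad
 \mathcal W=\{W:\hs W<4\sqrt n,\ \rho(W)<2\}.
\]
We bound the mean of $N_\eta$ from above, and its values on
$\mathcal Y_\gamma$ from below.

\emph{The mean.}
Let $Y=A+\delta G_n$ and $V\in\Omega$. Then $\E\varphi_\eta(YV-VW)$ is the
density, at $AV-VW$, of a matrix with independent centered Gaussian rows of
covariance $(\delta^2V^*V+\eta^2)/n$. For small $\eta$, the eigenvalues of
$\delta^2V^*V+\eta^2$ lie between $\delta^2e^{-2\theta}$ and
$\delta^2e^{4\theta}$. The density is therefore at most
$e^{3\beta\theta nm}\varphi_{\delta'}(AV-VW)$, where
$\delta'=\delta e^{2\theta}$. Apply Lemma~\ref{lem:Z}(i) with
$\tau=\delta\sqrt\theta$, and then \eqref{eq:good}. For $W\in\mathcal W$ we
get
\[
 \E Z_\eta(Y,W)\le e^{3\beta\theta nm}Z_{\delta'}(A,W)
 \le e^{5\beta\theta nm}\Phi(W)^{-\beta}.
\]
Hence, for all small $\eta$,
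\begin{equation}\label{eq:mean}
 \E N_\eta(A+\delta G_n)\le e^{5\beta\theta nm}\vol(\mathcal W).
\end{equation}

\emph{Choice of a subspace.}
Fix $Y\in\mathcal Y_\gamma$, with eigenvalues $\lambda_1,\dots,\lambda_n$.
Label them so that $\lambda_1,\dots,\lambda_m$ lie in
$\mathcal D_\gamma(\Lambda_Y)$. If $\F=\R$, the deficit set is symmetric
about the real axis and $m$ is even. Taking conjugate pairs first, we can
then make this list closed under conjugation. In both cases there is an
orthonormal basis $(Q,Q_\perp)$ of $\F^n$ in which $Y$ takes the form
\[
 \begin{pmatrix}W_0&B\\0&Y'\end{pmatrix},
\]
where $W_0\in\F^{m\times m}$ has eigenvalues $\lambda_1,\dots,\lambda_m$.
Put $\Delta=\prod_{j\le m<i}|\lambda_i-\lambda_j|>0$. By the definition of
the deficit set,
\begin{equation}\label{eq:resultant}
 \log\Delta\le n\sum_{j\le m}p_{\Lambda_Y,\gamma}(\lambda_j)
 +m^2\log\frac1\gamma\le\log\Phi(W_0)-\frac{\gamma nm}2.
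\end{equation}

\emph{Its contribution.}
Write $V=QT+Q_\perp H$, so that $\mathrm dV=\mathrm dT\dd H$. In our basis,
\[
 YV-VW=\begin{pmatrix}W_0T+BH-TW\\ Y'H-HW\end{pmatrix}.
\]
Let $\mathcal T$ be the set of $T\in\F^{m\times m}$ with all singular values
in $(e^{-\theta},e^\theta)$, and fix $T\in\mathcal T$. The map
$(W,H)\mapsto YV-VW$ acts between spaces of dimension $nm$. It vanishes at
$(W_T,0)$, where $W_T=T^{-1}W_0T$. This point is interior to the domain of
integration, since $QT\in\Omega$ and $W_T\in\mathcal W$. The derivative
there is
\[
 (\dot W,\dot H)\longmapsto(B\dot H-T\dot W,\ Y'\dot H-\dot HW_T).
\]
It is block triangular, and $\dot H\mapsto Y'\dot H-\dot HW_T$ has
eigenvalues $\lambda_i-\lambda_j$ with $j\le m<i$. So the real Jacobian is
$|\det T|^{\beta m}\Delta^\beta$.

As $\eta\to0$, $\varphi_\eta$ is an approximate identity. By the inverse
function theorem, the integral of $\Phi(W)^\beta\varphi_\eta(YV-VW)$ over a
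small neighborhood of $(W_T,0)$ tends to
$\Phi(W_0)^\beta|\det T|^{-\beta m}\Delta^{-\beta}$. Now apply Fatou's lemma
in $T$, the bound $|\det T|\le e^{\theta m}$, and \eqref{eq:resultant}. This
gives
\begin{equation}\label{eq:witness}
 \liminf_{\eta\to0}N_\eta(Y)\ge e^{\beta nm(\gamma/2-\theta)}\vol(\mathcal T)
 \qquad\text{for every }Y\in\mathcal Y_\gamma.
\end{equation}

\emph{Conclusion.}
The set $\mathcal W$ lies in a Euclidean ball of radius $4\sqrt n$ in real
dimension $\beta m^2$, so $\vol(\mathcal W)\le(C\sqrt n/m)^{\beta m^2}$. The
set $\mathcal T$ contains $\{T:\norm{T-I}<\theta/2\}$. By (E3), an
$m\times m$ matrix with independent entries uniform on
$\{x\in\F:|x|\le c\theta/\sqrt m\}$ has norm below $\theta/2$ with
probability at least $1/2$. Thus
$\vol(\mathcal T)\ge(c\theta/\sqrt m)^{\beta m^2}$. Here $c$ and $C$ are
absolute constants.

Combine \eqref{eq:mean} and \eqref{eq:witness} by Fatou's lemma. Since
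$\gamma/2-6\theta=\gamma/5$,
\begin{align*}
 \Prob\{A+\delta G_n\in\mathcal Y_\gamma\}
 &\le e^{-\beta\gamma nm/5}
 \Bigl(\frac{C}{c\theta}\sqrt{\frac nm}\Bigr)^{\beta m^2}\\
 &=\exp\Bigl[-\beta\alpha n^2\Bigl(\frac\gamma5
 -\alpha\log\frac{C}{c\theta\sqrt\alpha}+o(1)\Bigr)\Bigr].
\end{align*}
The right side involves neither $A$ nor $\delta$. Choose
$\alpha=\alpha(\gamma)$ so small that the logarithmic term is at most
$\gamma/20$. The proposition then holds with $a=\alpha\gamma/30$.
\end{proof}

\begin{thebibliography}{BCG22}

\bibitem[Bai97]{Bai} Z.~D. Bai, \emph{Circular law}, Ann. Probab.
\textbf{25} (1997), 494--529.

\bibitem[BZ98]{BZ} G.~Ben Arous and O.~Zeitouni, \emph{Large deviations from
the circular law}, ESAIM Probab. Statist. \textbf{2} (1998), 123--134.

\bibitem[BC12]{BC} C.~Bordenave and D.~Chafa\"i, \emph{Around the circular
law}, Probab. Surv. \textbf{9} (2012), 1--89.

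\bibitem[BCG22]{BCG} C.~Bordenave, D.~Chafa\"i, and D.~Garc\'ia-Zelada,
\emph{Convergence of the spectral radius of a random matrix through its
characteristic polynomial}, Probab. Theory Related Fields \textbf{182}
(2022), 1163--1181.

\bibitem[BP26]{BP} P.~Bousseyroux and M.~Potters, \emph{Phase transitions in
non-Hermitian spherical integrals}, arXiv:2609.20685.

\bibitem[BLO26]{BLO} S.-S. Byun, Y.-W. Lee, and S.~Oh, \emph{Upper tail large
deviations for extremal eigenvalues of the real, complex and symplectic
elliptic Ginibre matrices}, arXiv:2603.16339.

\bibitem[Ede97]{Ede} A.~Edelman, \emph{The probability that a random real
Gaussian matrix has $k$ real eigenvalues, related distributions, and the
circular law}, J. Multivariate Anal. \textbf{60} (1997), 203--232.

\bibitem[EKS94]{EKS} A.~Edelman, E.~Kostlan, and M.~Shub, \emph{How many
eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. \textbf{7}
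(1994), 247--267.

\bibitem[Fyo25]{Fyo} Y.~V. Fyodorov, \emph{Kac--Rice inspired approach to
non-Hermitian random matrices}, arXiv:2506.21058.

\bibitem[GH20]{GH} A.~Guionnet and J.~Husson, \emph{Large deviations for the
largest eigenvalue of Rademacher matrices}, Ann. Probab. \textbf{48} (2020),
1436--1465.

\bibitem[GZ00]{GZ} A.~Guionnet and O.~Zeitouni, \emph{Concentration of the
spectral measure for large matrices}, Electron. Commun. Probab. \textbf{5}
(2000), 119--136.

\bibitem[HL00]{HL} U.~Haagerup and F.~Larsen, \emph{Brown's spectral
distribution measure for $R$-diagonal elements in finite von Neumann
algebras}, J. Funct. Anal. \textbf{176} (2000), 331--367.

\bibitem[Han24]{Han24} Y.~Han, \emph{Finite rank perturbation of
non-Hermitian random matrices: heavy tail and sparse regimes},
arXiv:2407.21543.

\bibitem[Han26]{Han} Y.~Han, \emph{Large deviations of the spectral radius of
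iid subgaussian random matrices}, arXiv:2610.05498.

\bibitem[MO23]{MO} A.~Maltsev and M.~Osman, \emph{Bulk universality for
complex non-Hermitian matrices with independent and identically distributed
entries}, arXiv:2310.11429.

\bibitem[PH98]{PH} D.~Petz and F.~Hiai, \emph{Logarithmic energy as an
entropy functional}, Contemp. Math. \textbf{217} (1998), 205--221.

\bibitem[ST97]{ST} E.~B. Saff and V.~Totik, \emph{Logarithmic potentials with
external fields}, Springer, 1997.

\bibitem[\'Sni02]{Sni} P.~\'Sniady, \emph{Random regularization of Brown
spectral measure}, J. Funct. Anal. \textbf{193} (2002), 291--313.

\bibitem[Tal95]{Tal} M.~Talagrand, \emph{Concentration of measure and
isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES \textbf{81}
(1995), 73--205.

\bibitem[TV10]{TV} T.~Tao and V.~Vu, \emph{Random matrices: universality of
ESDs and the circular law}, with an appendix by M.~Krishnapur, Ann. Probab.
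\textbf{38} (2010), 2023--2065.

\bibitem[Ver18]{Ver} R.~Vershynin, \emph{High-dimensional probability},
Cambridge University Press, 2018.

\bibitem[XZ]{XZ} Y.~Xu and Q.~Zeng, \emph{Large deviations for the extremal
eigenvalues of Ginibre ensembles}, preprint.

\end{thebibliography}
\end{document}
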